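\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\title[Hardy--Sobolev--Maz'ya inequality for orthonormal systems]
{Sharp logarithmic Hardy--Sobolev--Maz'ya inequality for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{logarithmic Sobolev inequality, Hardy--Lieb--Thirring inequality,
best constant, von Neumann entropy, Gaussian optimizers, fractional Laplacian}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\sloppy

\begin{abstract}
We prove a logarithmic Sobolev inequality for orthonormal systems which
gives the exact relation between the kinetic energy, the Hardy term and the
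entropy, and we find all its optimizers. As an application we determine the
best constant in the fractional Hardy--Lieb--Thirring inequality in the limit
of high dimension, for every order $0<\alpha\le2$ and every subcritical coupling.
\end{abstract}
\maketitle

\section{Main result and discussion}\label{sec:i}
For $0<\alpha\le 2$ let $Q_\alpha(u)=\|(-\Delta)^{\alpha/4}u\|^2_{L^2(\R^n)}$.
We call a real, locally integrable function $W$ on an open set $D\subset\R^n$
a \emph{Hardy weight} of order $\alpha$ if
\begin{equation}\label{Hardy}
 Q_\alpha(u)\ge \int_D W|u|^2\,dx
\end{equation}
for all Lipschitz functions $u$ with compact support in $D$. If $D$ is convex and
$\delta_D(x)=\dist(x,D^c)$, then examples are $\frac14\delta_D^{-2}$ for
$\alpha=2$ and a multiple of $\delta_D^{-\alpha}$ for $1<\alpha<2$, see
\cite{LossSloane}. For $D=\R^n$, $n>\alpha$, an example is \cite{Herbst}
\begin{equation}\label{point}
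 W(x)=2^\alpha\,\frac{\Gamma(\frac{n+\alpha}4)^2}{\Gamma(\frac{n-\alpha}4)^2}\,|x|^{-\alpha}.
\end{equation}

Hardy--Sobolev--Maz'ya inequalities assert that a Sobolev inequality
survives when a boundary Hardy term is subtracted from the energy. For
fractional forms this was proved in \cite{Dyda,Sloane} on balls and
half-spaces, and in \cite{DydaFrank} on general domains. The versions for
orthonormal systems are the Hardy--Lieb--Thirring inequalities
\cite{EkholmFrank,FLS,FrankLoss}. These results do not tell how much of the
Sobolev \emph{constant} survives. For a single function on the
three-dimensional half-space and $\alpha=2$ all of it does \cite{BFL}.
We consider this question for orthonormal systems and arbitrary Hardy weights.

By a \emph{state} we mean an operator $\gamma=\sum_k w_k|e_k\rangle\langle e_k|$,
where $(e_k)$ is an orthonormal basis of the complex space $L^2(\R^n)$,
$w_k\ge0$, $\sum w_k=1$, and
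$\sum_{w_k>0} w_k\int(|\nabla e_k|^2+|x|^2|e_k|^2)\,dx<\infty$.
Its density and entropy are
\[
 \rho=\sum_k w_k|e_k|^2,\qquad S(\gamma)=-\sum_k w_k\log w_k .
\]
We define two $n\times n$ matrices
\[
 \bT_{ij}=\sum_k w_k\re\int \overline{\partial_i e_k}\,\partial_j e_k\,dx,\qquad
 \bI_{ij}=\int \partial_i\sqrt\rho\;\partial_j\sqrt\rho\,dx ,
\]
and denote their traces by $T$ and $I$. Thus $T$ is the kinetic energy, while
$I=Q_2(\sqrt\rho)$ is the common upper bound which (\ref{Hardy}) gives for all
Hardy terms $\int W\rho$ of order $2$. One has $0<\bI\le\bT$, see \cite{HO}.

Our main result, Theorem~\ref{mainthm}, is that for $n\ge1$ every state satisfies
\begin{equation}\label{main}
 S(\gamma)+\int\rho\log\rho\,dx\le
 \frac12\int_0^1\log\det\Big(\frac e{2\pi}\big(\bT-t^2\,\bI\big)\Big)\,dt ,
\end{equation}
with equality exactly for the states with a real Gaussian kernel. Such a state
exists for each pair of matrices $0<\bI\le\bT$. Hence the right hand side of
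(\ref{main}) is the \emph{smallest} possible function of $\bT$ and $\bI$.

For example, let $D$ be convex and let $\gamma$ be built from finitely many
functions in $C_c^\infty(D)$. Then (\ref{main}) gives
\[
 \exp\int_0^1\log\Big(T-t^2\int_D\frac{\rho}{4\delta_D^2}\,dx\Big)\,dt
 \ge\frac{2\pi n}{e}\exp\frac2n\Big(S(\gamma)+\int_D\rho\log\rho\,dx\Big).
\]
Here $2\pi n/e$ is the best constant for the inequality with no Hardy term.
In other words, nothing is lost in the Sobolev constant if one takes the
geometric mean over all couplings up to the critical one.

Inequality (\ref{main}) joins two classical sharp inequalities. For a single
real function we have $S(\gamma)=0$ and $\bI=\bT$, and we recover the
logarithmic Sobolev inequality of Stam and Gross \cite{Stam,Gross}, with the
cases of equality found by Carlen \cite{Carlen}. If $\bI$ is dropped, we recover
the logarithmic Sobolev inequality for systems, which is dual to the
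Golden--Thompson bound, see \cite{DFLP,FrankLieb}. The latter is used in our
proof. Orthonormal functions are also studied in \cite{CGLY}, and
logarithmic Sobolev inequalities for quantum semigroups in \cite{HKV,BR}.

We apply (\ref{main}) to the fractional inequality
\begin{equation}\label{HLT}
 \sum_{k=1}^N Q_\alpha(u_k)\ge\theta\int_D W\rho\,dx+K\int_D\rho^{1+\alpha/n}\,dx,
 \qquad \rho=\sum_{k=1}^N|u_k|^2,
\end{equation}
where $0\le\theta<1$, the functions $u_k\in C_c^\infty(D)$ are orthonormal, and
$K$ does not depend on $N$. Let
\begin{equation}\label{kdef}
 G(y)=\exp\int_0^1\log(1-t^2y)\,dt,\qquad
 k_\alpha(\theta)=\min_{0\le y\le1}\frac{1-\theta y^{\alpha/2}}{G(y)^{\alpha/2}} .
\end{equation}
We prove (\ref{HLT}) for every Hardy weight with
\[
 K=(1-o(1))\,k_\alpha(\theta)\Big(\frac{2\pi n}e\Big)^{\alpha/2},\qquad n\to\infty,
\]
and we show that for the weight (\ref{point}) this is the best constant
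asymptotically, see Theorem~\ref{fracthm} and Corollary~\ref{sharpcor}.
The case $\theta=0$ is known \cite{Rumin}. Combined with (\ref{Hardy}), it gives
the factor $1-\theta$, which is strictly smaller than $k_\alpha(\theta)$ for
$0<\theta<1$. For instance, $k_2(1/2)\approx0.88$.
We note that $k_\alpha(\theta)\to0$ as $\theta\to1$, and that we do not claim
optimality for the boundary weights. In particular, the best constant in the
inequality of \cite{Dyda} is not determined here.

The proof of (\ref{main}) uses diffusion in the momentum variable, which leaves
$\rho$, and so every Hardy term, unchanged. The idea of following the entropy
along a diffusion goes back to Stam \cite{Stam}, and for states to K\"onig and
Smith \cite{KS}. Lemma~\ref{debruijn} is a one-sided form of their de Bruijn
identity. Lemma~\ref{uncertainty} rests on a comparison of the variance with the
quantum Fisher information; comparisons of this kind appear in
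\cite{FR,Envelopes}. To reach (\ref{HLT}) we use truncation at the levels of
$\rho$, in the spirit of \cite{BCLS}, and the extension of Caffarelli and
Silvestre \cite{CS}.

\section{Proofs}
We write $T_j=\bT_{jj}$ and $I_j=\bI_{jj}$. The scalar product is linear in the
second variable, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. For every state we
have $\sqrt\rho\in H^1(\R^n)$ and
\begin{equation}\label{gradrho}
 \sqrt\rho\;\nabla\sqrt\rho=\sum_k w_k\re(\overline{e_k}\,\nabla e_k).
\end{equation}
Since $\rho$ also has a finite second moment, $\rho\log\rho$ is integrable.

We recall that $S(\gamma)$ is finite and
\begin{equation}\label{GT}
 S(\gamma)+\int\rho\log\rho\,dx\le\frac12\sum_{j=1}^n\log\frac{eT_j}{2\pi}.
\end{equation}
Indeed, let $H=-\sum_j(2T_j)^{-1}\partial_j^2+V$, with $V$ locally bounded and
bounded from below. The Gibbs variational principle and the
Golden--Thompson--Symanzik inequality \cite[Section~9]{Simon} state that
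\[
 S(\gamma)\le \frac n2+\int V\rho\,dx+\log\Tr e^{-H},\qquad
 \Tr e^{-H}\le\prod_{j=1}^n\Big(\frac{T_j}{2\pi}\Big)^{1/2}\int e^{-V}dx .
\]
We take $V=-\log(\min(\rho,M)+M^{-1}e^{-|x|^2})$ and let $M\to\infty$.

We now fix a state $\gamma$ and a direction $j$. Let $P=-i\partial_j$. Let $X$ and
$A$ be the operators of multiplication by $x_j$ and by
$-\partial_j\sqrt\rho/\sqrt\rho$, the latter function being $0$ where $\rho=0$.
For $B\in\{P,X,A\}$ we put $B_{kl}=\langle e_k,Be_l\rangle$ if $w_l>0$, and
$B_{kl}=\langle Be_k,e_l\rangle$ if $w_k>0$. The two definitions agree when both
apply, and $B_{lk}=\overline{B_{kl}}$. We consider only pairs $(k,l)$ with
$w_k+w_l>0$, and we set
\[
 m_{kl}=\frac{w_k+w_l}2,\qquad r_{kl}=\frac{w_l-w_k}{w_l+w_k}\in[-1,1].
\]
For $0<t<1$ we define
\[
 J_t=4\sum_{k,l}\frac{m_{kl}\,r_{kl}^2\,|X_{kl}|^2}{1-t^2r_{kl}^2}.
\]

\begin{lem}\label{uncertainty}
For $0<t<1$ we have $J_t\,(T_j-t^2I_j)\ge1$. If equality holds for two
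different values of $t$, then for all $k,l$
\begin{equation}\label{eqcase}
 P_{kl}=2iT_j\,r_{kl}X_{kl},\qquad r_{kl}\,(A_{kl}-2I_jX_{kl})=0 .
\end{equation}
\end{lem}

\begin{proof}
We omit the indices $k,l$ in double sums. By Parseval's identity and
symmetrization in $k$ and $l$,
\[
 \sum_l w_l\|Be_l\|^2=\sum m|B|^2,\qquad
 \im\sum_l w_l\langle Be_l,Pe_l\rangle=\re\sum m\,r\,\overline{iB}\,P .
\]
The first sum is finite, so the second converges absolutely. In particular
$\sum m|P|^2=T_j$ and $\sum m|A|^2=I_j$. For $B=A$ the second identity and
(\ref{gradrho}) give $\re\sum mr\,\overline{iA}\,P=I_j$. Therefore
\begin{equation}\label{fisher}
 \sum mr^2|P|^2-I_j=\sum m\,|rP-iA|^2\ge0 .
\end{equation}
Integration by parts gives $\im\langle Xe_l,Pe_l\rangle=1/2$ whenever $w_l>0$. Hence
\begin{equation}\label{comm}
 \re\sum m\,\overline{irX}\,P=\frac12 .
\end{equation}
By the Schwarz inequality and (\ref{fisher}),
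\[
 1\le J_t\sum m(1-t^2r^2)|P|^2\le J_t\,(T_j-t^2I_j).
\]

Suppose that both inequalities are equalities. Then $r_{kl}P_{kl}=iA_{kl}$ and
$(1-t^2r_{kl}^2)P_{kl}=i\lambda r_{kl}X_{kl}$ for all $k,l$, with some
$\lambda>0$. From (\ref{comm}) we get $\lambda=2(T_j-t^2I_j)$. If this holds for two
values of $t$, then $P_{kl}=2iT_jr_{kl}X_{kl}$ and
$r_{kl}^2P_{kl}=2iI_jr_{kl}X_{kl}$. This gives (\ref{eqcase}).
\end{proof}

Let $\gamma^\xi=e^{i\xi X}\gamma e^{-i\xi X}$ for $\xi\in\R$, and let $Z$ be a
standard normal random variable. For $\varepsilon\ge0$ we put
\[
 \gamma_\varepsilon=\mathbb E\,\gamma^{\sqrt\varepsilon Z},\quad\text{that is,}\quad
 \gamma_\varepsilon(x,x')=\gamma(x,x')\,e^{-\varepsilon(x_j-x_j')^2/2}.
\]
Then $\gamma_\varepsilon$ is a state with the same density as $\gamma$. The number
$T_j$ is replaced by $T_j+\varepsilon$, and $T_i$ is unchanged for $i\ne j$.
Moreover $(\gamma_\varepsilon)_{\varepsilon'}=\gamma_{\varepsilon+\varepsilon'}$.

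\begin{lem}\label{debruijn}
We have $S(\gamma_\varepsilon)\ge S(\gamma)$ and
\[
 \liminf_{\varepsilon\to0^+}\frac{S(\gamma_\varepsilon)-S(\gamma)}\varepsilon
 \ge\frac12\int_0^1J_t\,dt .
\]
\end{lem}

\begin{proof}
Let $\mathcal D(\sigma\|\tau)=\Tr\sigma(\log\sigma-\log\tau)\ge0$ be the relative
entropy. Since $S(\gamma^\xi)=S(\gamma)<\infty$, Tonelli's theorem gives
\begin{equation}\label{holevo}
 S(\gamma_\varepsilon)-S(\gamma)
 =\mathbb E\,\mathcal D(\gamma^{\sqrt\varepsilon Z}\|\gamma_\varepsilon)\ge0 .
\end{equation}
Relative entropy does not increase under completely positive, trace preserving
maps \cite{Lindblad}. For $N\ge1$ and $0<\eta<1$ we use the following such map
into the matrices of size $N+1$:
\[
 \Phi\sigma=(1-\eta)\Big(\big(\langle e_k,\sigma e_l\rangle\big)_{k,l\le N}
 \oplus\sum_{k>N}\langle e_k,\sigma e_k\rangle\Big)+\frac{\eta\Tr\sigma}{N+1}\,\mathrm{Id}.
\]
The matrix $\Phi\gamma$ is diagonal with positive entries $v_k$, where
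$v_k=(1-\eta)w_k+\eta/(N+1)$ for $k\le N$. For Hermitian matrices $\sigma,\tau$ of
trace one near $\Phi\gamma$, Taylor's formula reads
\[
 \mathcal D(\sigma\|\tau)=\frac12\sum_{k,l}\frac{\log v_k-\log v_l}{v_k-v_l}\,
 |\sigma_{kl}-\tau_{kl}|^2+o\big(|\sigma-\Phi\gamma|^2+|\tau-\Phi\gamma|^2\big),
\]
where the quotient means $1/v_k$ if $v_k=v_l$.

The map $\xi\mapsto e^{i\xi X}\gamma^{1/2}$ has a bounded continuous derivative in
the Hilbert--Schmidt norm, because $\int x_j^2\rho\,dx<\infty$. Hence
$\xi\mapsto\Phi\gamma^\xi$ is Lipschitz and $C^1$. For $k,l\le N$ its derivative at $0$
has the entries $i(1-\eta)(w_l-w_k)X_{kl}$. Since $\mathbb EZ=0$, dominated
convergence gives $\Phi\gamma_\varepsilon=\Phi\gamma+o(\sqrt\varepsilon)$.
By (\ref{holevo}) and Fatou's lemma, the lower limit in question is at least
\[
 \frac{1-\eta}2\sum_{k,l\le N}(w_l-w_k)(\log v_l-\log v_k)\,|X_{kl}|^2 .
\]
All terms are nonnegative. We let $\eta\to0$ and then $N\to\infty$. It remains to
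note that
\[
 (w_l-w_k)(\log w_l-\log w_k)=4m_{kl}r_{kl}^2\int_0^1\frac{dt}{1-t^2r_{kl}^2},
\]
both sides being infinite if one of $w_k$, $w_l$ is zero.
\end{proof}

\begin{cor}\label{growth}
For every $\varepsilon>0$,
\[
 S(\gamma_\varepsilon)-S(\gamma)\ge
 \frac12\int_0^1\log\frac{T_j+\varepsilon-t^2I_j}{T_j-t^2I_j}\,dt .
\]
\end{cor}

\begin{proof}
We apply Lemmas~\ref{uncertainty} and~\ref{debruijn} to the states $\gamma_s$.
The function $s\mapsto S(\gamma_s)$ is nondecreasing, and almost everywhere its
derivative is at least $\frac12\int_0^1(T_j+s-t^2I_j)^{-1}dt$. The increment of a
nondecreasing function is at least the integral of its derivative.
\end{proof}

\begin{thm}\label{mainthm}
Let $n\ge1$. Inequality (\ref{main}) holds for every state $\gamma$. It is an
equality if and only if, for some $x_0\in\R^n$ and a normalizing constant $c>0$,
\begin{equation}\label{gauss}
 \gamma(x,x')=c\exp\Big(-2\,\bar x\cdot\bI\bar x-\frac12\,(x-x')\cdot\bT(x-x')\Big),
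 \quad \bar x=\frac{x+x'}2-x_0 .
\end{equation}
For all real symmetric matrices $0<\bI\le\bT$, formula (\ref{gauss}) defines a state
with these matrices.
\end{thm}

\begin{proof}
Let $M$ be an invertible real matrix. Replacing $e_k(x)$ by $|\det M|^{1/2}e_k(Mx)$
turns $\bT$ and $\bI$ into $M^{\top}\bT M$ and $M^{\top}\bI M$. It adds
$\log|\det M|$ to both sides of (\ref{main}) and preserves the form (\ref{gauss}).
We may therefore assume that $\bT$ and $\bI$ are diagonal.

For an arbitrary state we define
\[
 \Delta(\gamma)=\frac12\sum_{j=1}^n\int_0^1\log\Big(\frac e{2\pi}(T_j-t^2I_j)\Big)dt
 -S(\gamma)-\int\rho\log\rho\,dx .
\]
By Corollary~\ref{growth}, $\Delta(\gamma_\varepsilon)\le\Delta(\gamma)$ for each
direction $j$. Let $\gamma^{(\varepsilon)}$ be the state obtained by diffusing in all
directions in turn; its kernel is $\gamma(x,x')e^{-\varepsilon|x-x'|^2/2}$.
Applying (\ref{GT}) to it we obtain
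\[
 \Delta(\gamma)\ge\Delta(\gamma^{(\varepsilon)})\ge
 \frac12\sum_{j=1}^n\int_0^1\log\Big(1-\frac{t^2I_j}{T_j+\varepsilon}\Big)dt .
\]
Letting $\varepsilon\to\infty$ we get $\Delta(\gamma)\ge0$, which proves (\ref{main}).

Suppose that $\Delta(\gamma)=0$. Then also $\Delta(\gamma^{(1)})=0$, and
(\ref{gauss}) for $\gamma^{(1)}$ implies (\ref{gauss}) for $\gamma$. Thus we may
assume that $I_j<T_j$ for all $j$. We fix $j$. Since $\Delta(\gamma_\varepsilon)=0$ for
all $\varepsilon\ge 0$, the right derivative of $S(\gamma_\varepsilon)$ at $0$ equals
$\frac12\int_0^1(T_j-t^2I_j)^{-1}dt<\infty$. By Lemma~\ref{debruijn}, equality holds in
Lemma~\ref{uncertainty} for almost all $t$, and so we have (\ref{eqcase}).

The Hilbert--Schmidt operator $B\gamma$ and its adjoint have the entries
$w_lB_{kl}$ and $w_kB_{kl}$, respectively. We multiply (\ref{eqcase}) by $w_k+w_l$ and
pass to the kernels. This gives
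\begin{align}
 (\partial_{x_j}-\partial_{x_j'})\gamma(x,x')&=-2T_j(x_j-x_j')\,\gamma(x,x'),\label{k1}\\
 \big(b_j(x)-b_j(x')\big)\gamma(x,x')&=0,\label{k2}
\end{align}
where $b_j=-\partial_j\sqrt\rho/\sqrt\rho-2I_jx_j$. Equations (\ref{k1}) for
$j=1,\ldots,n$ show that
\[
 \gamma\Big(x+\frac z2,\,x-\frac z2\Big)=f(x)\,e^{-z\cdot\bT z/2}
\]
almost everywhere, for some function $f$. The left hand side equals
$\sum_k w_ke_k(x+z/2)\overline{e_k(x-z/2)}$, which is continuous in $z$ with values in
$L^1(dx)$. Hence $f=\rho$. If $\rho$ vanished on a set of positive measure, then
$\gamma(x,\cdot)$ would vanish for almost all $x$ in that set, and we would get $f=0$.
Thus $\rho>0$ and $\gamma(x,x')>0$ almost everywhere. By (\ref{k2}) each $b_j$ is
constant. This means that $\nabla\sqrt\rho=-2\,\bI(x-x_0)\sqrt\rho$ for some $x_0$, and
(\ref{gauss}) follows.

It remains to examine the kernel (\ref{gauss}). For diagonal matrices it is a
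tensor product, so we may take $n=1$. Let $\nu=\frac12\sqrt{T/I}\ge\frac12$.
By Mehler's formula, the eigenfunctions of (\ref{gauss}) are shifted and dilated Hermite
functions, and the eigenvalues are $(1-q)q^k$, $k\ge0$, with $q=(2\nu-1)/(2\nu+1)$.
Differentiating the kernel we see that this state has the prescribed values of $T$ and
$I$. Its entropy is
\begin{align}
 g(\nu)&:=\Big(\nu+\frac12\Big)\log\Big(\nu+\frac12\Big)
 -\Big(\nu-\frac12\Big)\log\Big(\nu-\frac12\Big)\nonumber\\
 &=1+\frac12\int_0^1\log\Big(\nu^2-\frac{t^2}4\Big)dt ,\label{gnu}
\end{align}
and $\int\rho\log\rho\,dx=\frac12\log\frac{2I}{\pi e}$. The sum of these two numbers is
the right hand side of (\ref{main}).
\end{proof}

\begin{cor}\label{scalar}
Let $0\le\theta<1$, and let $G$ and $k_2$ be as in (\ref{kdef}). Every state satisfies
\begin{align}
 T\,G(I/T)&\ge\frac{2\pi n}e\exp\frac2n\Big(S(\gamma)+\int\rho\log\rho\,dx\Big),\label{geo}\\
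 T-\theta I&\ge k_2(\theta)\,\frac{2\pi n}e
 \exp\frac2n\Big(S(\gamma)+\int\rho\log\rho\,dx\Big).\label{lin}
\end{align}
The constant in (\ref{lin}) is the best possible for all $n$ and $\theta$.
\end{cor}

\begin{proof}
Inequality (\ref{geo}) follows from (\ref{main}), because
$\det(\bT-t^2\bI)^{1/n}\le(T-t^2I)/n$. It is an equality for the states (\ref{gauss})
in which $\bT$ and $\bI$ are multiples of the identity, and for these $I/T$ takes all
values in $(0,1]$. Both claims about (\ref{lin}) now follow from (\ref{kdef}).
\end{proof}

We turn to inequality (\ref{HLT}), beginning with $\alpha=2$.

\begin{lem}\label{local}
Let $0\le\theta<1$. Let $u_1,\ldots,u_N\in H^1(\R^n)$ satisfy
$\sum_k|u_k\rangle\langle u_k|\le1$, and let $\rho=\sum_k|u_k|^2$. Then
\[
 \sum_k\|\nabla u_k\|^2-\theta\|\nabla\sqrt\rho\|^2
 \ge e^{-6/n}\,k_2(\theta)\,\frac{2\pi n}e\int\rho^{1+2/n}\,dx .
\]
\end{lem}

\begin{proof}
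Multiplying all $u_k$ by a common cut-off function, we may assume that they have
compact support. We also assume that $\rho\not\equiv0$. We denote the left hand side by
$F(u)$. Let $\chi(v)=(\pi n)^{-1/4}e^{-v^2/(2n)}$, so that
\[
 \int_\R\chi^2=1,\qquad\int_\R\chi\chi'=0,\qquad\int_\R\chi'^2=\frac1{2n}.
\]
For $s\in\R$ let $\chi_s=\chi(\log\rho-s)$, with $\chi_s=0$ where $\rho=0$. The map
$z\mapsto\chi(\log|z|^2-s)z$ on $\mathbb C^N$ has a bounded continuous derivative,
so $\chi_su_k\in H^1(\R^n)$. By the chain rule,
\begin{equation}\label{ims}
 \int_\R F(\chi_su)\,ds=F(u)+\frac2n(1-\theta)\|\nabla\sqrt\rho\|^2
 \le\Big(1+\frac2n\Big)F(u),
\end{equation}
where we used $\|\nabla\sqrt\rho\|^2\le\sum_k\|\nabla u_k\|^2$.

Let $N_s=\int\chi_s^2\rho\,dx$. The state
$N_s^{-1}\sum_k|\chi_su_k\rangle\langle\chi_su_k|$ has eigenvalues at most
$\chi(0)^2/N_s$. Hence its entropy is at least $\log(N_s/\chi(0)^2)$, and (\ref{lin})
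gives
\begin{equation}\label{piece}
 F(\chi_su)\ge k_2(\theta)\,\frac{2\pi n}e\,N_se^{2z_s/n},
\end{equation}
where
\[
 z_s=\frac1{N_s}\int\chi_s^2\rho\,\Big(\log\rho-\frac{(\log\rho-s)^2}n\Big)dx .
\]
Let $b=-\frac32-\frac1n$. By convexity,
$e^{2z_s/n}\ge e^{2(s+b)/n}\big(1+\frac2n(z_s-s-b)\big)$. Using Fubini's theorem and the
substitution $v=\log\rho(x)-s$, we see that $\int_\R N_se^{2z_s/n}ds$ is at least
\[
 e^{2b/n}\int\rho^{1+2/n}dx\,
 \int_\R\chi(v)^2e^{-2v/n}\Big(1+\frac2n\Big(v-\frac{v^2}n-b\Big)\Big)dv .
\]
Since $\chi(v)^2e^{-2v/n}=e^{1/n}\chi(v+1)^2$, the last integral equals $e^{1/n}$.
The lemma follows from (\ref{ims}) and (\ref{piece}), because
$e^{(2b+1)/n}/(1+2/n)\ge e^{-6/n}$.
\end{proof}

\begin{thm}\label{fracthm}
Let $0<\alpha\le2$, $0\le\theta<1$ and $c_n=(e^2(n+1))^{-4/n}$. Let
$u_1,\ldots,u_N\in H^1(\R^n)$ be orthonormal in $L^2(\R^n)$, and let
$\rho=\sum_k|u_k|^2$. Then
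\begin{equation}\label{frac}
 \sum_kQ_\alpha(u_k)-\theta\,Q_\alpha(\sqrt\rho)
 \ge c_n\,k_\alpha(\theta)\Big(\frac{2\pi n}e\Big)^{\alpha/2}\int\rho^{1+\alpha/n}\,dx .
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{local} we may assume that $\alpha<2$. We first find $y\in(0,1)$ such that
the numbers $\theta'=\theta y^{\alpha/2-1}$ and $b=1-\theta y^{\alpha/2}$ satisfy
\begin{equation}\label{saddle}
 \theta'<1,\qquad k_2(\theta')^{\alpha/2}\,b^{1-\alpha/2}\ge k_\alpha(\theta).
\end{equation}
If $\theta=0$, any $y$ will do. Let $\theta>0$ and
$h(z)=(1-\theta z^{\alpha/2})^{2/\alpha}$. The function $G$ is positive and continuous on
$[0,1]$, and it is concave, being a geometric mean of affine functions. Since
$h'(0+)=-\infty$ and $G'(1-)=-\infty$, the minimum $\mu=k_\alpha(\theta)^{2/\alpha}>0$ of
$h/G$ is attained at some $y\in(0,1)$. At this point $h$ and $\mu G$ have a common
tangent, namely $z\mapsto b^{2/\alpha-1}(1-\theta'z)$. By concavity it lies above $\mu G$
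on $[0,1]$, and (\ref{saddle}) follows.

For $q\ge2$ let $E_q$ be the infimum of $\int_0^\infty(|f|^q+|f'|^2)s^{1-\alpha}ds$ over
locally absolutely continuous functions on $[0,\infty)$ with $f(0)=1$. The number $E_2$ is
positive and is attained by a multiple $\varphi$ of the Bessel function
$s^{\alpha/2}K_{\alpha/2}(s)$, with $0<\varphi\le1$; cf.\ \cite{CS}. By scaling, for
$a_1,a_2>0$ and any value of $f(0)$,
\begin{equation}\label{oned}
 \int_0^\infty(a_1|f|^q+a_2|f'|^2)s^{1-\alpha}ds
 \ge E_q\,a_1^{\alpha/2}a_2^{1-\alpha/2}\,|f(0)|^{2+\alpha(q-2)/2}.
\end{equation}
For $0<\eta<1$ we have $|f|^{2+4/n}\ge\eta^{4/n}(|f|-\eta)_+^2$. Applying (\ref{oned})
with $q=2$ to $(|f|-\eta)_+$ we get
\begin{equation}\label{Eq}
 E_{2+4/n}\ge(1-\eta)^2\eta^{2\alpha/n}E_2 .
\end{equation}

Let $U_k(\cdot,s)=\varphi(s\sqrt{-\Delta})u_k$ and $R=(\sum_k|U_k|^2)^{1/2}$. Then
$R(\cdot,0)=\sqrt\rho$ and $|\partial_sR|^2\le\sum_k|\partial_sU_k|^2$, and the same bound
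holds for the gradient $\nabla$ in $x$. We take the Fourier transform in $x$ and use
(\ref{oned}) with $q=2$, which is an equality for the functions $U_k$. This gives
\begin{align*}
 E_2\sum_kQ_\alpha(u_k)&\ge\int_0^\infty
 \Big(\sum_k\|\nabla U_k\|^2+\|\partial_sR\|^2\Big)s^{1-\alpha}ds,\\
 E_2\,Q_\alpha(\sqrt\rho)&\le\int_0^\infty
 \Big(y^{\alpha/2-1}\|\nabla R\|^2+y^{\alpha/2}\|\partial_sR\|^2\Big)s^{1-\alpha}ds .
\end{align*}
Since $0<\varphi\le1$, Lemma~\ref{local} applies to the functions $U_k(\cdot,s)$ for each $s$,
with $\theta'$ in place of $\theta$. Let $a=e^{-6/n}k_2(\theta')\,2\pi n/e$. We obtain
\begin{align*}
 E_2\Big(\sum_kQ_\alpha(u_k)-\theta Q_\alpha(\sqrt\rho)\Big)
 &\ge\int_{\R^n}\!\int_0^\infty\big(aR^{2+4/n}+b|\partial_sR|^2\big)s^{1-\alpha}\,ds\,dx\\
 &\ge E_{2+4/n}\,a^{\alpha/2}b^{1-\alpha/2}\int\rho^{1+\alpha/n}\,dx ,
\end{align*}
where the last step is (\ref{oned}) for $f=R(x,\cdot)$. Now (\ref{frac}) follows from
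(\ref{saddle}) and from (\ref{Eq}) with $\eta=1/(n+1)$, because
$e^{-3\alpha/n}(1-\eta)^2\eta^{2\alpha/n}\ge c_n$.
\end{proof}

\begin{cor}\label{sharpcor}
Let $0<\alpha\le2$ and $0\le\theta<1$. For every open set $D\subset\R^n$ and every Hardy
weight $W$ of order $\alpha$, inequality (\ref{HLT}) holds with
$K=c_nk_\alpha(\theta)(2\pi n/e)^{\alpha/2}$. If $K_n$ is the largest constant in
(\ref{HLT}) for $D=\R^n$ and the weight (\ref{point}), then
\[
 \lim_{n\to\infty}\Big(\frac e{2\pi n}\Big)^{\alpha/2}K_n=k_\alpha(\theta).
\]
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{fracthm} and from (\ref{Hardy}) with
$u=\sqrt\rho$. Since $c_n\to1$, it remains to bound $K_n$ from above.

We fix $\nu>1/2$ and put $y=1/(4\nu^2)$, $\ell=\lfloor(\nu-\frac12)n\rfloor$ and
$\nu_n=\ell/n+\frac12$. Let $u_1,\ldots,u_N$ be the Hermite functions of total degree
$\ell$. They may be used in (\ref{HLT}), by approximation in $H^1(\R^n)$. Each of them
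satisfies $\|\nabla u_k\|^2=\int|x|^2|u_k|^2dx=n\nu_n$. We have
$N=\binom{n+\ell-1}{\ell}$, so by Stirling's formula and (\ref{gnu}),
\[
 \lim_{n\to\infty}N^{2/n}=e^{2g(\nu)}=e^2\nu^2G(y).
\]
By Jensen's inequality,
\[
 \sum_kQ_\alpha(u_k)\le N(n\nu_n)^{\alpha/2},\qquad
 \int\rho\,|x|^{-\alpha}dx\ge N(n\nu_n)^{-\alpha/2}.
\]
Among probability densities with a given second moment the Gaussian has the largest
entropy. Hence, again by Jensen's inequality,
\[
 \int\rho^{1+\alpha/n}dx\ge N\exp\Big(\frac\alpha{nN}\int\rho\log\rho\,dx\Big)
 \ge N^{1+\alpha/n}(2\pi e\nu_n)^{-\alpha/2}.
\]
The constant in (\ref{point}) equals $(1+o(1))(n/2)^\alpha$. Inserting these bounds into
(\ref{HLT}) we get
\[
 \limsup_{n\to\infty}\Big(\frac e{2\pi n}\Big)^{\alpha/2}K_n
 \le\frac{1-\theta y^{\alpha/2}}{G(y)^{\alpha/2}} .
\]
We finish the proof by taking the infimum over $y\in(0,1)$.
\end{proof}

\end{document}
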